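\documentclass{amsart}
\usepackage{amssymb}

\title[Bounded treewidth dualities]{Bounded treewidth dualities and parity automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BF}{\mathbf F}
\newcommand{\BH}{\mathbf H}
\newcommand{\BT}{\mathbf T}
\newcommand{\BY}{\mathbf Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\goal}{\mathrm{goal}}

\begin{document}

\begin{abstract}
\noindent We study homomorphism dualities in which both the target and the obstructions may be infinite. For targets with an $\omega$-categorical Ramsey expansion, we prove that every obstruction set of bounded treewidth is equivalent to one described by a parity automaton. The corresponding constraint satisfaction problem is therefore definable in fixed-point logic and solvable in polynomial time. For trees we also prove the converse, by constructing the dual of a regular family from tuples of rational numbers, and we obtain a decision procedure for tree duality.
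\end{abstract}

\maketitle

\section{Introduction}
Let $\BB$ be a relational structure and $\cO$ a family of structures of its type. In this paper $\BB$ and the members of $\cO$ are allowed to be infinite, and we call $(\cO,\BB)$ a {\em duality} under the following condition.
\begin{quote}
A {\em finite} structure $\BA$ maps homomorphically to $\BB$ exactly when no member of $\cO$ maps homomorphically to $\BA$.
\end{quote}
For instance, the one-way infinite directed path is by itself an obstruction set for $(\Q,<)$. It also maps to $(\Q,<)$, which is no contradiction, since only finite structures are tested.

When the target $\BB$ is finite, compactness shows that infinite obstructions add nothing. For infinite targets they add a great deal. Consider the structure on $\Q$ with the ternary relation $x>y\vee x>z$. The infinite binary tree, in which each vertex forms a hyperedge with its two children, is an obstruction set for it. Yet its constraint satisfaction problem is not solvable by Datalog, so it has no obstruction set of {\em finite} structures of bounded treewidth \cite{bk,bd}.

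Erd\H{o}s, Tardif and Tardos \cite{ett} distinguish two questions about dualities.
\begin{itemize}
\item Which targets have an obstruction set of a prescribed shape?
\item Which families of that shape are obstruction sets?
\end{itemize}
For finite targets, they answer the second question for caterpillars in terms of regular languages, and raise it for trees and for bounded treewidth. Trees are treated in \cite{eptt}. Behind both questions lies the fact that a duality of bounded treewidth yields an algorithm. For finite obstructions this algorithm is a Datalog program, by work of Feder and Vardi \cite{fv} for finite targets and of Bodirsky and Dalmau \cite{bd} for $\omega$-categorical targets.

For infinite obstructions, the known general method is {\em sampling}: one runs a consistency test against a finite substructure of $\BB$ large enough for all inputs of the given size. Bodirsky, Macpherson and Thapper \cite{bmt} introduced it for targets with totally symmetric polymorphisms of all arities, which corresponds to tree duality. They obtained small samples from a classification of such targets with sub-exponential orbit growth, and conjectured that every $\omega$-categorical structure with a semilattice polymorphism is tractable. Sampling was developed further in \cite{bg,mottet}. It cannot give polynomial time in general, because samples may have to be exponentially large, as happens for the random graph with its edge and non-edge relations. Definability in fixed-point logic has been established for particular families of targets \cite{br,bgr}.

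We prove a general theorem that needs neither samples nor a classification. It applies to all targets {\em of Ramsey type}, a class that includes the reducts of homogeneous ordered Ramsey structures of finite type. The main result (Theorem~\ref{main}) is the following.
\begin{quote}
If a target of Ramsey type has an obstruction set of treewidth less than $k$, then it has one described by a Datalog program of width $k$ with a parity condition. Its constraint satisfaction problem is definable in fixed-point logic, and hence solvable in polynomial time.
\end{quote}
For trees we answer both of the questions above. A family of trees has a dual of Ramsey type exactly when it is equivalent to the family described by a monadic program with at most one input atom per rule (Theorem~\ref{treechar}). Tree duality of a target is characterized by one homomorphism test, which is decidable in the finitely bounded case (Theorem~\ref{targets}).

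Several ideas come from elsewhere. The closest regularity theorem that we know is that of Colcombet, Doumane and Kuperberg \cite{cdk}, on languages of regular trees recognized by finite algebras; we do not use it. Ramsey's property is used to make solutions invariant in \cite{bpt,kkot}, whereas we apply it to the failed runs of a consistency test. Our duals combine the subset construction of \cite{ett} with Jurdzi\'nski's progress measures \cite{jur}.

Background is collected in Section~\ref{prelim}. Section~\ref{real} contains the combinatorial core, Section~\ref{datalog} the main theorem, and Section~\ref{constructions} the results on trees. Section~\ref{counting} gives a partial converse to the main theorem and states what is left open.

\section{Preliminaries}\label{prelim}

\smallskip \noindent{\em Relational structures.}
All structures have a fixed finite type $\sigma$, unless stated otherwise. We write $V(\BA)$ for the non-empty vertex-set of $\BA$, and call the tuples in its relations $R(\BA)$ {\em hyperedges}. We write $\BA\to\BB$ when there is a homomorphism from $\BA$ to $\BB$. The problem $\CSP(\BB)$ asks whether $\BA\to\BB$ for a finite input $\BA$. Two families are {\em equivalent} if the same finite structures receive a homomorphism from one of their members. We put $[n]=\{1,\ldots,n\}$.

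As in \cite{ett}, a {\em tree} is a structure whose vertex--hyperedge incidence multigraph is connected and has no cycles or parallel edges. A structure has {\em treewidth less than $k$} if it is covered by sets of at most $k$ vertices, called {\em bags}, indexed by the nodes of a graph-theoretic tree, such that every hyperedge lies in a bag and the bags containing any given vertex form a subtree. Both notions apply to infinite structures. A target has {\em tree duality} if it has an obstruction set consisting of trees.

\smallskip \noindent{\em Strategies.}
A {\em $k$-strategy} from a finite structure $\BA$ to $\BB$ is a non-empty family $\cF$ of partial homomorphisms with domains of size at most $k$, such that $\cF$ is closed under restriction, and each member with a domain of size less than $k$ extends within $\cF$ to any further vertex. The strategy is {\em finite} if it has finitely many members. The distinction matters: an infinite strategy to $(\Q,<)$ can go on producing smaller values forever.

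\begin{lemma}\label{pebble}
Suppose that $\BA$ has a finite $k$-strategy to $\BB$. Then there is a finite substructure $\BF$ of $\BB$ such that $\BT\to\BA$ implies $\BT\to\BF$ for all $\BT$ of treewidth less than $k$.
\end{lemma}
\begin{proof}
Let $\BF$ be induced by the values of the strategy $\cF$, and let $\phi:\BT\to\BA$ be a homomorphism. Root the tree of bags. Moving away from the root, choose for each bag $S$ a map $h_S\in\cF$ with domain $\phi(S)$ which agrees on $\phi(S\cap S')$ with the map of the parent bag $S'$. This is possible by restriction and extension. The maps $h_S\circ\phi|_S$ combine into a homomorphism to $\BF$.
\end{proof}

\smallskip \noindent{\em Targets.}
A countable structure $\BB$ is {\em of Ramsey type} if some group $G$ of automorphisms of $\BB$ has finitely many orbits on tuples of each length, and satisfies the following.
\begin{itemize}
\item[(R)] For all integers $m,c$ and every finite $X\subseteq V(\BB)$ there is a finite $Z\subseteq V(\BB)$ with this property. Whenever the tuples of length at most $m$ over $Z$ are coloured with $c$ colours, there is $g\in G$ such that $g(X)\subseteq Z$ and the colour of a tuple over $g(X)$ depends only on its orbit.
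\end{itemize}
This holds for every reduct of an $\omega$-categorical structure with an extremely amenable automorphism group \cite{kpt}. Examples include all finite structures, and the reducts of $(\Q,<)$, the random graph, the generic $K_n$-free graphs and the generic partial order; many more are given in \cite{hn}. Some $\omega$-categorical structures are not of Ramsey type \cite{ehn}. We will use the standard compactness property of an $\omega$-categorical structure $\BB$: a countable structure maps to $\BB$ as soon as all its finite substructures do (see \cite{bd}).

A homogeneous structure $\BH$ of finite type is {\em finitely bounded} if its finite substructures are characterized by finitely many forbidden induced substructures. Let $m\geq 3$ exceed the arities of $\BH$ and the sizes of the forbidden structures. A {\em typing} of a finite set $S$ assigns to each $s\in S^m$ an orbit $t(s)$ of $m$-tuples of $\BH$, so that $t(s\circ\pi)=t(s)\circ\pi$ for all $\pi:[m]\to[m]$. Every typing comes from a map $f:S\to V(\BH)$, in the sense that $f(s)\in t(s)$ for all $s$. Indeed, the typing defines an equivalence relation on $S$ and a structure on the quotient, and that structure omits the forbidden ones (compare \cite{bpt}).

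\smallskip \noindent{\em Automata and games.}
We refer to \cite{gtw} for the following facts. An infinite sequence of {\em priorities} from $[d]$ is {\em even} if the least priority occurring infinitely often is even. Every $\omega$-regular language, and its complement, is recognized by a deterministic automaton whose states carry priorities and which accepts when the run is even. From each position of a finite parity game, one of the players has a positional winning strategy. For fixed $d$, the winning region is computable in polynomial time and is defined by a fixed formula with nested least and greatest fixed points.

\section{Finite realizations}\label{real}

In this section we fix a structure $\BB$ of Ramsey type, its group $G$, and an integer $m$. Tuples are non-empty tuples over $V(\BB)$ of length at most $m$. Orbits and invariance refer to $G$.

A {\em letter} is a non-empty invariant relation $S\subseteq\tau\times\tau'$, where $\tau$ and $\tau'$ are orbits of tuples. By invariance, every $b\in\tau$ has an $S$-successor. The set $\Sigma$ of letters is finite. A non-empty word is {\em closed} if the composition of its letters contains a pair $(b,b)$. Let $C$ be the set of closed words, and put
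$$\cL=\Sigma^*C^\omega .$$

\begin{lemma}\label{lang}
The language $\cL$ is $\omega$-regular. If a sequence $b_0,b_1,\ldots$ of tuples takes finitely many values, and $S_1,S_2,\ldots$ are letters with $(b_{j-1},b_j)\in S_j$, then $S_1S_2\cdots\in\cL$.
\end{lemma}
\begin{proof}
The invariant binary relations on tuples form a finite monoid under composition, and this monoid recognizes $C$. Hence $\cL$ is $\omega$-regular. For the second claim, cut the word at the occurrences of a tuple that is repeated infinitely often.
\end{proof}

A {\em diagram} is a finite directed multigraph with a root from which all nodes can be reached. Each node $v$ carries an orbit $\tau_v$, and each arc $e$ from $u$ to $v$ carries a letter $S_e\subseteq\tau_u\times\tau_v$. A family of finite sets $X_v\subseteq\tau_v$ is {\em stable} if for every arc $e$ from $u$ to $v$, each member of $X_u$ has an $S_e$-successor in $X_v$. A {\em finite realization} is a stable family of non-empty sets.

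A finite realization has to serve all walks at once, and new successors create new obligations. Nevertheless, its existence can be checked one walk at a time.

\begin{theorem}\label{realize}
A diagram has a finite realization if and only if every infinite walk from its root spells a word of $\cL$.
\end{theorem}
\begin{proof}
Any walk from the root can be followed inside a finite realization, so the condition is necessary by Lemma~\ref{lang}. Assume that it holds.

A {\em lift} of a directed cycle is a sequence of tuples that follows the letters of the cycle one or more times around and returns to its first tuple. We first show that every cycle has a lift. Walk from the root to the cycle and then go around it forever. The word spelled has the form $w_0w_1w_2\cdots$ with $w_j$ closed for $j\geq 1$. Each of these closed factors begins and ends at nodes with the same orbit, so all the cuts are at nodes with one common orbit $\tau$. By invariance, the composition of each $w_j$, $j\ge1$, contains the identity relation of $\tau$. Two of the cuts fall at the same place on the cycle, and the factor between them gives a lift.

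Finite unions of stable families are stable, and so are their images under $G$. Call a node $v$ {\em good} if some stable family has $X_v\neq\emptyset$. In that case every $b\in\tau_v$ belongs to the set $X_v$ of some stable family. It suffices to prove that all nodes are good. Suppose that the set $U$ of the other nodes is non-empty, and let $D$ be the subgraph induced by $U$.

Every stable family $(X_u)_{u\in U}$ for $D$ consists of empty sets. To see this, consider each arc $e$ from a node $u\in U$ to a good node $v$, and each $b\in X_u$. Choose an $S_e$-successor of $b$, and add a stable family of the whole diagram containing that successor at $v$. After finitely many additions we have a stable family of the whole diagram, which must be empty on $U$.

Now let $Z\subseteq V(\BB)$ be finite. Start with all pairs $(u,b)$ such that $u\in U$ and $b\in\tau_u$ is a tuple over $Z$. As long as some pairs remain, they do not form a stable family for $D$. So there are a remaining pair $(u,b)$ and an arc $e$ of $D$, from $u$ to some node $v$, such that no remaining pair $(v,b')$ has $(b,b')\in S_e$. Delete $(u,b)$, and record $e$ as its {\em reason} $\varepsilon(u,b)$. In the end all pairs are deleted, and the following holds.
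\begin{itemize}
\item[($*$)] If $e=\varepsilon(u,b)$ leads to $v$, and $b'$ is a tuple over $Z$ with $(b,b')\in S_e$, then $(v,b')$ was deleted strictly before $(u,b)$.
\end{itemize}
Colour each tuple $b$ over $Z$ by the partial function $u\mapsto\varepsilon(u,b)$. The number of colours has a bound $c$ that depends only on $D$.

Let $X$ be a finite set containing the entries of a tuple from each $\tau_u$, $u\in U$, and the entries of a lift of each directed cycle of $D$. Take $Z$ as in (R), and let $g$ be given by the colouring above. For tuples $b\in\tau_u$ over $g(X)$, the reason $\varepsilon(u,b)$ is an arc $\varepsilon(u)$ that depends only on $u$. Since every node of $D$ has such an outgoing arc, these arcs contain a directed cycle. The image under $g$ of its chosen lift is a lift over $g(X)$. By ($*$), deletion times decrease strictly all the way around this lift, which is impossible.
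\end{proof}

\section{Parity Datalog programs}\label{datalog}

A {\em parity Datalog program}, or {\em program} for short, is a finite set of rules
$$P(x_1,\ldots,x_s)\leftarrow \alpha_1,\ldots,\alpha_n .$$
The head has distinct variables, which need not occur in the body. Its symbol is an auxiliary relation (an IDB). Each atom $\alpha_j$ uses an IDB or a relation of $\sigma$ (an EDB). Every IDB has a priority. There is a nullary IDB $\goal$, which occurs in no body and whose rules contain at least one variable. The program has {\em width $k$} if every body has at most $k$ variables.

On a finite structure $\BA$ the program defines a parity game, which starts at $\goal$. At a fact $P(a)$, Prover chooses an instance of a rule with head $P(a)$ whose EDB atoms hold in $\BA$. Refuter then chooses an entry of its list of IDB atoms, and play continues from that fact. A player who cannot move loses. Prover wins an infinite play if the sequence of priorities of its facts is even. The program {\em accepts} $\BA$ if Prover has a winning strategy. When all priorities are odd, this is ordinary Datalog. The game has polynomial size, has a fixed number of priorities, and is definable in $\BA$. Hence acceptance is decidable in polynomial time and definable in fixed-point logic.

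A program also describes a family of structures. Consider a finite or infinite rooted tree labelled by rules, with a rule for $\goal$ at the root. We require that each node has one child for each IDB atom of its body, labelled by a rule for that IDB, and that the priorities of the heads along every infinite branch form an even sequence. At each node, substitute the arguments of the parent's atom for the head variables, and make the other variables new. The variables, with the EDB atoms as hyperedges, form an {\em expansion} of the program.

A homomorphism from an expansion to $\BA$ is a winning strategy for Prover written out as a tree. Thus the program accepts $\BA$ exactly when some expansion maps to $\BA$. The variable sets of the bodies are bags, so a program of width $k$ has expansions of treewidth less than $k$. The labelled trees above form a language recognized by a parity tree automaton, and in this sense the expansions form a regular family.

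The next theorem makes no assumption on the complexity of $\CSP(\BB)$.

\begin{theorem}\label{program}
Let $\BB$ be of Ramsey type and $k\geq 1$. There is a program of width $k$ which accepts exactly the finite structures that have no finite $k$-strategy to $\BB$.
\end{theorem}
\begin{proof}
Use Section~\ref{real} with $m=k$. Take a deterministic parity automaton for the complement of $\cL$, with initial state $q_0$ and transition function $\delta$. For orbits $\tau,\tau'$ of $k$-tuples and $i\in[k]$, let $S_{\tau,i,\tau'}$ be the set of pairs in $\tau\times\tau'$ that agree outside coordinate $i$. When non-empty, it is a letter.

The program has a $k$-ary IDB $P_{\tau,q}$ for each orbit $\tau$ of $k$-tuples and each state $q$, with the priority of $q$. Write $x=(x_1,\ldots,x_k)$, and let $x[i/y]$ be $x$ with its $i$-th entry replaced by a new variable $y$. The rules are
\begin{align}
\goal&\leftarrow \bigwedge_{\tau}P_{\tau,q_0}(x),\label{r1}\\
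P_{\tau,q}(x)&\leftarrow \bigwedge_{\tau':\,S_{\tau,i,\tau'}\neq\emptyset}P_{\tau',\,\delta(q,S_{\tau,i,\tau'})}(x[i/y]),\label{r2}\\
P_{\tau,q}(x)&\leftarrow R(x_{i_1},\ldots,x_{i_r}).\label{r3}
\end{align}
Rule (\ref{r2}) is present for every $i\in[k]$. Rule (\ref{r3}) is present whenever $(b_{i_1},\ldots,b_{i_r})\notin R(\BB)$ for $b\in\tau$.

Suppose that $\cF$ is a finite $k$-strategy from $\BA$ to $\BB$. At a fact $P_{\tau,q}(a)$, Refuter keeps a map $h\in\cF$ whose domain is the set of entries of $a$, with $h(a)\in\tau$. She can establish this after (\ref{r1}), and maintain it after (\ref{r2}) by restricting $h$ to the entries other than the $i$-th and then extending it. Prover can never use (\ref{r3}), since $h$ is a partial homomorphism. The tuples $h(a)$ range over a finite set, so the letters of the play spell a word of $\cL$ by Lemma~\ref{lang}. The automaton rejects this word, and Refuter wins.

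Conversely, suppose that the program does not accept $\BA$. Fix a positional winning strategy for Refuter. We form a diagram whose root is her answer to some instance of (\ref{r1}), and whose nodes are the facts reachable from the root under her strategy. The node $P_{\tau,q}(a)$ carries the orbit $\tau$. For each instance of (\ref{r2}) at this node, an arc with the corresponding letter $S_{\tau,i,\tau'}$ leads to her answer. Every infinite walk from the root is a play that she wins, so it spells a word of $\cL$. By Theorem~\ref{realize}, there is a finite realization $(X_v)$.

Let $\cF$ consist of the maps $a_i\mapsto b_i$ $(i\in I)$, where $v=P_{\tau,q}(a)$ is a node, $b\in X_v$, and $I\subseteq[k]$ indexes pairwise distinct entries of $a$. This family is finite, non-empty and closed under restriction. Its members are partial homomorphisms, since otherwise Prover would win at $v$ by using (\ref{r3}). Finally, let $|I|<k$ and let $a'$ be a vertex outside the domain. Choose $i\notin I$, and follow the arc for the instance of (\ref{r2}) that replaces $a_i$ by $a'$. A successor of $b$ in the realization gives the required extension.
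\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\BB$ be of Ramsey type and $k\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\BB$ has an obstruction set of finite or infinite structures of treewidth less than $k$.
\item[(b)] Every finite structure with a finite $k$-strategy to $\BB$ maps to $\BB$.
\item[(c)] The expansions of some program of width $k$ form an obstruction set for $\BB$.
\end{enumerate}
When they hold, $\CSP(\BB)$ is definable in fixed-point logic and solvable in polynomial time.
\end{theorem}
\begin{proof}
Assume (a), and let $\BA$ have a finite $k$-strategy to $\BB$. By Lemma~\ref{pebble}, an obstruction mapping to $\BA$ would map to a finite substructure of $\BB$, contrary to the duality. Hence $\BA\to\BB$, which proves (b).

The restrictions of a homomorphism to sets of size at most $k$ form a finite $k$-strategy. Under (b), the program of Theorem~\ref{program} therefore accepts $\BA$ exactly when $\BA\not\to\BB$. This gives (c) and the last assertion. Finally, (c) implies (a) because the expansions have treewidth less than $k$.
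\end{proof}

Condition (b) has two other readings. It says that the $k$-consistency algorithm distinguishes $\BA\to\BF$ from $\BA\not\to\BB$, for every finite substructure $\BF$ of $\BB$. These are the promise problems studied in \cite{mottet}. By the pebble game characterization of Kolaitis and Vardi \cite{kv,kv2}, it also says that the complement of $\CSP(\BB)$ is definable on finite structures in existential positive $k$-variable logic with arbitrary infinite conjunctions and disjunctions. So for targets of Ramsey type, such an infinitary definition can always be replaced by a finite program.

Here are two algebraic conditions under which the theorem applies. Recall that an $n$-ary {\em polymorphism} of $\BB$ is a homomorphism $\BB^n\to\BB$. It is applied to tuples coordinatewise.

\begin{corollary}
Let $\BB$ be of Ramsey type. Then $\CSP(\BB)$ is definable in fixed-point logic in each of the following cases.
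\begin{enumerate}
\item[(i)] For every finite substructure $\BF$ of $\BB$ there is a finite structure $\BC$ with bounded treewidth duality such that $\BF\to\BC\to\BB$.
\item[(ii)] $\BB$ is a reduct of a finitely bounded homogeneous structure $\BH$, and for every $n$ it has an $n$-ary polymorphism $f_n$ such that, for tuples $u_1,\ldots,u_n$ of equal length, the orbit of $f_n(u_1,\ldots,u_n)$ in $\BH$ depends only on the set $\{u_1,\ldots,u_n\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $k\geq3$ be at least the largest arity in $\sigma$. By Barto's theorem \cite{barto}, a $k$-strategy to a finite structure with bounded treewidth duality guarantees a homomorphism to that structure. A finite $k$-strategy from $\BA$ to $\BB$ takes its values in some $\BF$, and so gives a $k$-strategy to $\BC$. Thus $\BA\to\BC\to\BB$, and (b) holds.

(ii) Let $m$ be as in the definition of a typing, and at least the largest arity in $\sigma$. Let $\cF$ be a finite $m$-strategy from $\BA$ to $\BB$, and put $n=|\cF|$. For $s\in V(\BA)^m$, let $\cF(s)$ be the set of tuples $h(s)$ with $h\in\cF$ defined on $s$. List it, with repetitions, as $u_1,\ldots,u_n$, and let $t(s)$ be the orbit of $f_n(u_1,\ldots,u_n)$. Restriction and extension give $\cF(s\circ\pi)=\cF(s)\circ\pi$, so $t$ is a typing. A map inducing it is a homomorphism, since $f_n$ is a polymorphism. Again (b) holds.
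\end{proof}

\section{Construction and characterization of duals}\label{constructions}

A {\em tree program} is a program whose IDBs other than $\goal$ are unary, and whose rules have the forms
\begin{align}
\goal&\leftarrow Q_1(x),\ldots,Q_n(x) &&(n\geq1),\label{t1}\\
P(x_i)&\leftarrow R(x_1,\ldots,x_r),\,Q_1(x_{j_1}),\ldots,Q_n(x_{j_n}) &&(n\geq0),\label{t2}
\end{align}
with $x_1,\ldots,x_r$ distinct and $i,j_1,\ldots,j_n\in[r]$. Its expansions are trees. Tree programs extend the caterpillar programs of \cite{ett} by allowing branching and infinite derivations.

Let $\Pi$ be a tree program with priorities in $[d]$. For $z,z'\in\Q^d$ and an IDB $P$ of priority $p$, write $z'\prec_P z$ if $z'_j\leq z_j$ for all $j\leq p$, with $z'_p<z_p$ when $p$ is even. We define a structure $\Gamma(\Pi)$ as follows. Its vertices are the partial maps $\mu$ from the unary IDBs to $\Q^d$ whose domain meets the body of every rule (\ref{t1}). We put $(\mu_1,\ldots,\mu_r)\in R(\Gamma(\Pi))$ if, for every rule (\ref{t2}) with EDB $R$ such that $\mu_i(P)$ is defined, there is $\ell\in[n]$ such that $\mu_{j_\ell}(Q_\ell)$ is defined and
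$$\mu_{j_\ell}(Q_\ell)\prec_P\mu_i(P).$$

\begin{theorem}\label{dual}
The structure $\Gamma(\Pi)$ is of Ramsey type, and the expansions of $\Pi$ form an obstruction set for it.
\end{theorem}
\begin{proof}
The automorphism group of $(\Q,<)$ acts on $\Gamma(\Pi)$ with finitely many orbits on tuples of each length. A tuple is determined by its orbit and the finite set of rationals that it uses. Hence (R) follows from Ramsey's theorem.

Let $\phi:\BA\to\Gamma(\Pi)$ be a homomorphism, with $\BA$ finite. Refuter can stay at facts $P(a)$ for which the value $\phi(a)(P)$ is defined, moving each time to a value that is below it in $\prec_P$. In an infinite play, let $p$ be the least priority that occurs infinitely often. From some point on, the $p$-th coordinate of the value never increases. If $p$ were even it would decrease infinitely often, but there are only finitely many values. So Refuter wins.

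Conversely, fix a positional winning strategy for Refuter on $\BA$. Let $W$ be the digraph of the facts other than $\goal$ that are reachable under it, with an arc for each possible round. For $w\in W$ and even $p$, let $z_p(w)$ be the largest number of visits to priority $p$ on a walk from $w$ that uses only priorities at least $p$, or $0$ if there is no such walk. No fact of priority $p$ is repeated on such a walk, since Prover could otherwise repeat the resulting cycle forever and win. Thus $z_p(w)\leq|W|$. For odd $p$, put $z_p(w)=0$.

If there is an arc from $w=P(a)$ to $w'$, then prefixing $w$ to walks from $w'$ shows that $z(w')\prec_P z(w)$. Put $\phi(a)(P)=z(P(a))$ whenever $P(a)\in W$. Refuter has an answer to every instance of (\ref{t1}), so $\phi(a)$ is a vertex of $\Gamma(\Pi)$. Her answers to the instances of (\ref{t2}) show that $\phi$ is a homomorphism.
\end{proof}

For the converse we need the analogue of a strategy for trees. An {\em arc system} from a finite structure $\BA$ to $\BB$ is a family of non-empty finite sets $X_a\subseteq V(\BB)$, $a\in V(\BA)$, with the following property. For every $(a_1,\ldots,a_r)\in R(\BA)$, the relation $R(\BB)\cap(X_{a_1}\times\cdots\times X_{a_r})$ projects onto each factor.

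Given an arc system, every tree that maps to $\BA$ also maps to the finite substructure induced by $\bigcup_a X_a$, as one sees by choosing images away from a root. Hence, if $\BB$ has tree duality, a finite structure has an arc system to $\BB$ exactly when it maps to $\BB$.

\begin{lemma}\label{arc}
For $\BB$ of Ramsey type, there is a tree program $\Pi_{\BB}$ which accepts exactly the finite structures that have no arc system to $\BB$.
\end{lemma}
\begin{proof}
Use Section~\ref{real} with $m$ the largest arity in $\sigma$. For an orbit $\rho$ of $r$-tuples, let $\rho_j$ be its $j$-th projection, and let $S_{\rho,j}$ be the letter $\{(b_j,b):b\in\rho\}$. Take a deterministic parity automaton for the complement of $\cL$ that reads two letters at a time. The IDBs are the $P_{\tau,q}$, where $\tau$ is an orbit of vertices and $q$ is a state, with the priority of $q$. The rule for $\goal$ has the body $\bigwedge_\tau P_{\tau,q_0}(x)$.

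Given $R$, $i$ and $\tau$, let $\Omega$ be the set of orbits $\rho\subseteq R(\BB)$ with $\rho_i=\tau$. For every state $q$ and every function $j:\Omega\to[r]$, we include the rule
$$P_{\tau,q}(x_i)\leftarrow R(x_1,\ldots,x_r),\ \bigwedge_{\rho\in\Omega}P_{\rho_{j(\rho)},\,q_\rho}(x_{j(\rho)}),
\qquad q_\rho=\delta\bigl(q,S_{\rho,i}S_{\rho,j(\rho)}^{-1}\bigr).$$

Suppose that $\BA$ has an arc system. At $P_{\tau,q}(a)$, Refuter keeps an element of $X_a\cap\tau$. When Prover presents a hyperedge, she extends this element to a tuple of $R(\BB)$ within the system, answers with its orbit $\rho$, and keeps its entry in position $j(\rho)$. By Lemma~\ref{lang} she wins.

Conversely, fix a positional winning strategy for Refuter. Consider a fact $P_{\tau,q}(a_i)$ reachable under it, and a hyperedge $(a_1,\ldots,a_r)\in R(\BA)$. There is an orbit $\rho\in\Omega$ such that, for every $\ell\in[r]$, she answers $\rho$ to some function $j$ with $j(\rho)=\ell$. Otherwise we could choose a failing value $j(\rho)$ for each $\rho$, and she would have no answer to this $j$.

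Join the fact to a new node with orbit $\rho$, by an arc with letter $S_{\rho,i}$. Join the new node to the $r$ resulting facts, by arcs with letters $S_{\rho,\ell}^{-1}$. Do this for all reachable facts, hyperedges and positions $i$. For each $a\in V(\BA)$, take as root her answer to the $\goal$ rule at $a$. The part reachable from this root is a diagram whose infinite walks are plays that she wins, so it has a finite realization by Theorem~\ref{realize}. Let $X_a$ be the union, over all these realizations, of the sets at facts with argument $a$. These sets form an arc system.
\end{proof}

Together these results characterize the obstruction sets of tree dualities.

\begin{theorem}\label{treechar}
A family $\cO$ of finite or infinite trees has a dual of Ramsey type if and only if it is equivalent to the family of expansions of a tree program.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{dual}. If $(\cO,\BB)$ is a duality with $\BB$ of Ramsey type, then the structures with an arc system to $\BB$ are those that map to $\BB$. So $\cO$ is equivalent to the family of expansions of $\Pi_{\BB}$.
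\end{proof}

The same constructions characterize the targets. Put $\BC(\BB)=\Gamma(\Pi_{\BB})$. A finite structure maps to $\BC(\BB)$ exactly when it has an arc system to $\BB$.

\begin{theorem}\label{targets}
A structure $\BB$ of Ramsey type has tree duality if and only if $\BC(\BB)\to\BB$. In that case $\BB$ is homomorphically equivalent to a structure interpretable in $(\Q,<)$. The condition is decidable when $\BB$ is given by quantifier-free formulas over a finitely bounded homogeneous structure $\BH$ whose automorphism group satisfies {\rm (R)}.
\end{theorem}
\begin{proof}
Every finite substructure of $\BB$ has an arc system to $\BB$, so $\BB\to\BC(\BB)$ by compactness. If $\BB$ has tree duality, then every finite substructure of $\BC(\BB)$ maps to $\BB$, and so $\BC(\BB)\to\BB$. Conversely, if $\BC(\BB)\to\BB$, then the two structures are homomorphically equivalent and have the same obstruction sets. By its definition, $\BC(\BB)$ is interpretable in $(\Q,<)$.

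For the last claim, the orbits of $\BH$ can be listed from its forbidden substructures. Compositions of invariant relations can be read off the orbits of longer tuples. Hence $\cL$, $\Pi_{\BB}$ and a description of $\BC(\BB)$ are computable.

Let $m$ be as in the definition of a typing, and at least the largest arity in $\sigma$. Consider the maps from orbits of $m$-tuples of $\BC(\BB)$ to orbits of $m$-tuples of $\BH$. Call such a map {\em admissible} if it commutes with all $\pi:[m]\to[m]$ and preserves, for each $R\in\sigma$, the property of beginning with an $R$-hyperedge. An admissible map gives a typing of every finite substructure of $\BC(\BB)$, and hence a homomorphism from that substructure to $\BB$. So it implies $\BC(\BB)\to\BB$.

Conversely, given a homomorphism $\BC(\BB)\to\BB$, colour each tuple by the orbit of its image. Apply (R) in $\BC(\BB)$ to a finite set over which all orbits of $m$-tuples occur. The result is an admissible map. There are only finitely many maps to check.
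\end{proof}

By \cite{bmt}, arc systems to an $\omega$-categorical structure guarantee homomorphisms exactly when it has totally symmetric polymorphisms of all arities. Theorem~\ref{targets} therefore decides this infinite list of identities for the structures in its scope.

\section{Counting logic}\label{counting}

It is natural to ask whether definability in fixed-point logic conversely forces a duality of bounded treewidth. We prove a local form of this, for arbitrary targets and even when counting is allowed. Every class definable in fixed-point logic with counting is closed, for some $k$, under equivalence in the $k$-variable counting logic $C^k$. This equivalence is characterized by the bijective $k$-pebble game \cite{hella}. The proof below iterates the construction of Cai, F\"urer and Immerman \cite{cfi}, which Rossman \cite{rossman} has applied to first-order preservation theorems.

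\begin{theorem}
Let $\mathcal C$ be a class of finite structures that is closed under homomorphisms and $C^k$-equivalence. For every $\BA\in\mathcal C$ and $N\geq1$ there are $\BT\in\mathcal C$ and a homomorphism $\BT\to\BA$ whose restriction to any substructure with at most $N$ vertices factors through a structure of treewidth less than $k$.
\end{theorem}
\begin{proof}
Join two distinct vertices of $\BA$ when they lie in a common hyperedge. Let $K$ range over the connected subgraphs of this graph with treewidth at least $k$, and fix a vertex $u_K$ in each. For $c\in\{0,1\}$ we define a structure $\BA^c$. Its vertices are the pairs $(a,f)$, where for each $K$ containing $a$, $f$ labels the edges of $K$ at $a$ with elements of $\mathbb Z_2$. These labels must sum to $c$ if $a=u_K$, and to $0$ otherwise. A tuple of vertices $(a_i,f_i)$ is an $R$-hyperedge if the $a_i$ form one in $\BA$ and, whenever $a_ia_j$ is an edge of some $K$, the labels given to that edge of $K$ by $f_i$ and $f_j$ agree. The zero labels give $\BA\to\BA^0$, and projection gives $\BA^1\to\BA$.

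The structures $\BA^0$ and $\BA^1$ are $C^k$-equivalent. Indeed, a robber can evade $k$ cops on each $K$ \cite{st}. Treat the projections of the pebbles as cops, and start each robber at $u_K$. Adding $1$ to the label of an edge each time the robber crosses it defines an isomorphism from $\BA^1$ to the variant in which the odd sums are at the robbers' positions. Away from these positions, the variant coincides with $\BA^0$. When a pebble is lifted, Duplicator uses on the fibre over $a$ the isomorphism obtained after the robbers respond to a cop landing on $a$. The robbers avoid the remaining cops, so the images of the other pebbles do not change, and the position remains a partial isomorphism.

It follows that $\BA^1\in\mathcal C$. Put $\BA_0=\BA$, $\BA_{i+1}=(\BA_i)^1$ and $\BT=\BA_N$. Let $\BY$ be a substructure of $\BT$ with at most $N$ vertices, and let $\BY_i$ consist of the images in $\BA_i$ of its vertices and hyperedges. For some $i<N$ the projection $\BY_{i+1}\to\BY_i$ is bijective, and hence an isomorphism. Suppose that $\BY_i$ has treewidth at least $k$. Then some component of its graph is one of the graphs $K$ for $\BA_i$, and the inverse of the projection gives each edge of $K$ the same label at both ends. Summing over the vertices of $K$ gives $0=1$, a contradiction. So the restriction to $\BY$ factors through $\BY_i$, which has treewidth less than $k$.
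\end{proof}

We have not been able to pass from this local statement to an obstruction set of bounded treewidth. We also do not know whether Theorem~\ref{main} holds for all $\omega$-categorical targets. Finally, for bounded treewidth we have proved that regularity is necessary for the existence of a dual of Ramsey type, but our construction of duals covers only tree programs.

\begin{thebibliography}{99}

\bibitem{barto} L. Barto, The collapse of the bounded width hierarchy, {\sl J. Logic Comput.} {\bf 26} (2016), 923--943.

\bibitem{bd} M. Bodirsky, V. Dalmau, Datalog and constraint satisfaction with infinite templates, {\sl J. Comput. System Sci.} {\bf 79} (2013), 79--100.

\bibitem{bg} M. Bodirsky, J. Greiner, Tractable combinations of theories via sampling, arXiv:2012.01199.

\bibitem{bgr} M. Bodirsky, P. A. Grzywaczyk, Finite-on-top-of-temporal CSPs in fixed-point logic, arXiv:2610.18287.

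\bibitem{bk} M. Bodirsky, J. K\'ara, A fast algorithm and Datalog inexpressibility for temporal reasoning, {\sl ACM Trans. Comput. Log.} {\bf 11} (2010).

\bibitem{bmt} M. Bodirsky, H. D. Macpherson, J. Thapper, Constraint satisfaction tractability from semi-lattice operations on infinite sets, {\sl ACM Trans. Comput. Log.} {\bf 14} (2013); arXiv:1111.6616.

\bibitem{bpt} M. Bodirsky, M. Pinsker, T. Tsankov, Decidability of definability, {\sl J. Symbolic Logic} {\bf 78} (2013), 1036--1054.

\bibitem{br} M. Bodirsky, J. Rydval, On the descriptive complexity of temporal constraint satisfaction problems, {\sl J. ACM} {\bf 70} (2023).

\bibitem{cfi} J.-Y. Cai, M. F\"urer, N. Immerman, An optimal lower bound on the number of variables for graph identification, {\sl Combinatorica} {\bf 12} (1992), 389--410.

\bibitem{cdk} T. Colcombet, A. Doumane, D. Kuperberg, Tree algebras and bisimulation-invariant MSO on finite graphs, {\sl Proc. ICALP} (2025).

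\bibitem{eptt} P. L. Erd\H{o}s, D. P\'alv\"olgyi, C. Tardif, G. Tardos, Regular families of forests, antichains and duality pairs of relational structures, {\sl Combinatorica} {\bf 37} (2017), 651--672.

\bibitem{ett} P. L. Erd\H{o}s, C. Tardif, G. Tardos, Caterpillar dualities and regular languages, {\sl SIAM J. Discrete Math.} {\bf 27} (2013); arXiv:1203.1347.

\bibitem{ehn} D. M. Evans, J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, Automorphism groups and Ramsey properties of sparse graphs, {\sl Proc. London Math. Soc.} {\bf 119} (2019), 515--546.

\bibitem{fv} T. Feder, M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, {\sl SIAM J. Comput.} {\bf 28} (1998), 57--104.

\bibitem{gtw} E. Gr\"adel, W. Thomas, T. Wilke (eds.), {\it Automata, Logics, and Infinite Games}, LNCS 2500, Springer, 2002.

\bibitem{hella} L. Hella, Logical hierarchies in PTIME, {\sl Inform. and Comput.} {\bf 129} (1996), 1--19.

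\bibitem{hn} J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, All those Ramsey classes, {\sl Adv. Math.} {\bf 356} (2019), 106791.

\bibitem{jur} M. Jurdzi\'nski, Small progress measures for solving parity games, {\sl Proc. STACS} (2000), 290--301.

\bibitem{kpt} A. S. Kechris, V. G. Pestov, S. Todor\v{c}evi\'c, Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups, {\sl Geom. Funct. Anal.} {\bf 15} (2005), 106--189.

\bibitem{kkot} B. Klin, E. Kopczy\'nski, J. Ochremiak, S. Toru\'nczyk, Locally finite constraint satisfaction problems, {\sl Proc. LICS} (2015), 475--486.

\bibitem{kv} P. G. Kolaitis, M. Y. Vardi, On the expressive power of Datalog: tools and a case study, {\sl J. Comput. System Sci.} {\bf 51} (1995), 110--134.

\bibitem{kv2} P. G. Kolaitis, M. Y. Vardi, Conjunctive-query containment and constraint satisfaction, {\sl J. Comput. System Sci.} {\bf 61} (2000), 302--332.

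\bibitem{mottet} A. Mottet, Algebraic and algorithmic synergies between promise and infinite-domain CSPs, arXiv:2501.13740.

\bibitem{rossman} B. Rossman, Equi-rank homomorphism preservation theorem on finite structures, {\sl Proc. CSL} (2025).

\bibitem{st} P. D. Seymour, R. Thomas, Graph searching and a min-max theorem for tree-width, {\sl J. Combin. Theory} (B) {\bf 58} (1993), 22--33.

\end{thebibliography}
\end{document}
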